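\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true, citecolor=blue, linkcolor=black, urlcolor=black]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\newcommand{\sbinom}[2]{\genfrac{\langle}{\rangle}{0pt}{}{#1}{#2}}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Arccos}{\operatorname{Arccos}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title[Al-Salam--Carlitz spectral moments by integration by parts]{Spectral moments of the Al-Salam--Carlitz unitary ensemble via integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

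\begin{abstract}
Byun, Jung and Oh found a closed formula for the spectral moments of the $q$-deformed unitary ensemble with the Al-Salam--Carlitz weight, by converting weighted Motzkin paths into generalised matchings and counting crossings and nestings. We give a one-page proof of their formula. It uses an integration by parts identity, the $q$-Leibniz rule and a second-order scalar recurrence. The same identity gives a second exact formula which, for $q=e^{-\lambda/N}$, is visibly odd in $1/N$. From it we deduce their large-$N$ expansion and their limiting spectral density by short elementary calculations.
\end{abstract}

\maketitle

\section{Introduction and results}

Each classical weight of random matrix theory has $q$-analogues in the $q$-Askey scheme \cite{KLS10}, and these define determinantal point processes on exponential lattices. This note concerns the analogue of the Gaussian unitary ensemble (GUE) built on the Al-Salam--Carlitz polynomials \cite{AC65}.

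Fix $q\in(0,1)$ and $a<0$. Write $(z;q)_n=\prod_{i=0}^{n-1}(1-zq^i)$, with several arguments denoting a product of such symbols, and put
\begin{equation}
\omega_U^{(a)}(x):=\frac{(qx,qx/a;q)_\infty}{(q,a,q/a;q)_\infty}.
\end{equation}
The \emph{Al-Salam--Carlitz unitary ensemble} consists of $N$ points of the lattice $\{q^k\}_{k\ge0}\cup\{aq^k\}_{k\ge 0}$, with joint density proportional to
\begin{equation}
\prod_{1\le j<k\le N}(x_j-x_k)^2\prod_{j=1}^N\omega_U^{(a)}(x_j)
\end{equation}
with respect to the Jackson measure $d_qx$, which gives mass $(1-q)|x|$ to the lattice point $x$. The choice $a=-1$ is the $q$-deformed GUE. We denote the one-point function by $\rho_N^{(a)}$ and the \emph{spectral moments} by
\begin{equation}
m_{N,p}^{(a)}:=\mathbb{E}\Big[\sum_{j=1}^N x_j^p\Big]=\int_a^1x^p\rho_N^{(a)}(x)\,d_qx.
\end{equation}

For $a=-1$, alternating formulas for these moments were obtained in \cite{Ve14,MPS20,Co21,FLSY23}, and a positive one in \cite{BFO24}. For general $a$, Byun and Forrester \cite{BF25} studied them through Macdonald polynomials. Byun, Jung and Oh \cite{BJO25} then found a closed formula extending that of \cite{BFO24}, and drew two asymptotic consequences from it. Later work treats the $q$-Laguerre and $q$-Jacobi ensembles \cite{BJM26,BJS26} and the semiclassical limit of $q$-matrix models \cite{MZ26}. To our knowledge, the combinatorial argument of \cite{BJO25} has remained the only proof of their formula.

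Our purpose is to give a simpler proof of that formula, and also of its two consequences. The three theorems below are due to \cite{BJO25}; no result of that paper is used in proving them.

\begin{itemize}
\item \textbf{(Spectral moments; Theorem~\ref{Thm_moments})} The proof in \cite[Section 3]{BJO25} passes from Motzkin paths to labelled histories and then to generalised matchings. It introduces a statistic built from six kinds of crossings and nestings, solves a recurrence in three indices, and ends with two insertion arguments. We replace all of this by the $q$-Leibniz rule and two integrations by parts.
\smallskip
\item \textbf{(Large-$N$ expansion; Theorem~\ref{Thm_expansion})} In \cite[Section 4.1]{BJO25} this rests on four asymptotic lemmas, which partly rely on \cite{BFO24}. We carry out the sum over the polynomial degree exactly, after which only the Taylor expansion of $\sinh$ is needed.
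\smallskip
\item \textbf{(Limiting density; Theorem~\ref{Thm_density})} One substitution gives the density for all $a<0$ and in all phases, without Stieltjes inversion.
\end{itemize}

We use the standard symbols $[n]_q=(1-q^n)/(1-q)$, $[n]_q!$ and $[n]_q!!=[n]_q[n-2]_q\cdots$, with $[0]_q!!=[-1]_q!!=1$. Ordinary and Gaussian binomial coefficients vanish outside their usual range. For integers $b,c\ge0$ let
\begin{equation}\label{def H}
\mathsf{H}(b,c):=\sum_{0\le j_1\le\cdots\le j_c\le b}\ \prod_{k=1}^c\frac{[2j_k+k-2]_q!!}{[2j_k+k-1]_q!!}.
\end{equation}
In particular $\mathsf{H}(b,0)=1$ and $\mathsf{H}(0,c)=1/[c-1]_q!!$. The main theorem reads as follows.

\begin{thm}[\textbf{Spectral moments}, {\cite[Theorem 1.1]{BJO25}}]\label{Thm_moments}
For all integers $p\ge0$, $N\ge1$ and all $a<0$,
\begin{equation}\label{main formula}
\begin{split}
m_{N,p}^{(a)}&=\sum_{j=0}^{N-1}\sum_{k=0}^{\floor{p/2}}(a+1)^{p-2k}(-a)^k(1-q)^k\\
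&\quad\times\sum_{l=0}^k q^{(j-l)(p-l)+\frac{l(l-1)}2}\frac{[p]_q!}{[p-2l]_q!!\,[l]_q!}\,\mathsf{H}(k-l,p-2k)\qbinom{j}{l}.
\end{split}
\end{equation}
Moreover, $m_{N,p}^{(1/a)}=a^{-p}\,m_{N,p}^{(a)}$.
\end{thm}

\begin{rem}[Origin of the method]
For Hermite polynomials, Gaussian integration by parts combined with the Leibniz rule is a well-known way to evaluate integrals of products. Our proof is its $q$-analogue. It works because the Al-Salam--Carlitz polynomials are lowered by the $q$-derivative, a classical fact \cite{AC65,KLS10}. Integration by parts was applied to spectral moments by Ledoux \cite{Le04}. For $a=-1$ it was used in \cite[Section 5]{FLSY23}, where it leads to an alternating double sum different from \eqref{main formula}.
\end{rem}

The asymptotic results concern the regime
\begin{equation}\label{scaling}
q=e^{-\lambda/N},\qquad \mathsf{s}:=q^N=e^{-\lambda},
\end{equation}
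with $\lambda>0$ and $a<0$ fixed. Let
\[
I_x(\alpha,\beta)=\frac{\Gamma(\alpha+\beta)}{\Gamma(\alpha)\Gamma(\beta)}\int_0^xt^{\alpha-1}(1-t)^{\beta-1}\,dt
\]
be the regularised incomplete beta function. Since $m_{N,0}^{(a)}=N$, only $p\ge1$ needs attention.

\begin{thm}[\textbf{Large-$N$ expansion}, {\cite[Theorem 1.2]{BJO25}}]\label{Thm_expansion}
Let $p\ge1$. Under \eqref{scaling}, as $N\to\infty$,
\begin{equation}\label{expansion}
q^{p/2}m_{N,p}^{(a)}=\mathcal{M}_{p,0}N+\frac{\mathcal{M}_{p,1}}{N}+O(N^{-3}),
\end{equation}
where, with $1/(-1)!=0$,
\begin{align}
\mathcal{M}_{p,0}&=\frac1\lambda\sum_{l=0}^{\floor{p/2}}(a+1)^{p-2l}(-a)^l\frac{(p-l-1)!}{l!\,(p-2l)!}\,I_{1-\mathsf{s}}(l+1,p-l),\label{M0}\\
\begin{split}
\mathcal{M}_{p,1}&=-\frac{\lambda p}{12}\sum_{l=0}^{\floor{p/2}}\frac{(a+1)^{p-2l}(-a)^l}{l!\,(p-2l)!}\Big(\frac p2\,(p-l-1)!\,I_{1-\mathsf{s}}(l+1,p-l)\\
&\qquad\qquad+\frac{(p-1)!}{(l-1)!}\,\mathsf{s}^{p-l}(1-\mathsf{s})^{l-1}\big(p-l+2-(p+1)\mathsf{s}\big)\Big).
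\end{split}\label{M1}
\end{align}
\end{thm}

\begin{rem}[All orders]
The proof shows that \eqref{expansion} is the beginning of a convergent series in odd powers of $1/N$. The underlying antisymmetry under $q\mapsto1/q$ at fixed $q^N$ is a special case of the functional equation for the moments in \cite{BF25}. Here it can be read off from Proposition~\ref{Prop_exact}.
\end{rem}

To describe the limiting density, set
\begin{gather}
\mathsf{u}=\mathsf{u}(\lambda):=(1+a)e^{-\lambda},\qquad \mathsf{v}=\mathsf{v}(\lambda):=2\sqrt{-a\,e^{-\lambda}(1-e^{-\lambda})},\\
x_0:=\frac{a^2+1-(a+1)x}{(1-a)^2},\qquad x_1:=\frac{\sqrt{4a(x-a)(x-1)}}{(1-a)^2},
\end{gather}
and let $\lambda_1:=\log(1-a)$ and $\lambda_2:=\log(1-a)-\log(-a)$.

\begin{thm}[\textbf{Limiting spectral density}, {\cite[Theorem 1.3]{BJO25}}]\label{Thm_density}
Under \eqref{scaling}, for every $f\in C([a,1])$,
\[
\lim_{N\to\infty}\frac1N\int_a^1f(x)\rho_N^{(a)}(x)\,d_qx=\int_a^1f(x)\rho^{(a)}(x)\,dx,
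\]
where, for almost every $x$,
\begin{equation}\label{density}
\begin{split}
\rho^{(a)}(x)&=\frac{2}{\pi\lambda|x|}\arctan\sqrt{\frac{1-x_0-x_1}{1-x_0+x_1}\,\frac{1-\mathsf{s}-x_0+x_1}{x_0+x_1-1+\mathsf{s}}}\;\one_{(\mathsf{u}-\mathsf{v},\mathsf{u}+\mathsf{v})}(x)\\
&\quad+\frac1{\lambda|x|}\Big(\one_{\{\lambda>\lambda_1\}}\one_{(\mathsf{u}+\mathsf{v},1)}(x)+\one_{\{\lambda>\lambda_2\}}\one_{(a,\mathsf{u}-\mathsf{v})}(x)\Big).
\end{split}
\end{equation}
In particular, if $a\in[-1,0)$, so that $\lambda_1\le\lambda_2$, then the support is
\[
\begin{cases}
[\mathsf{u}-\mathsf{v},\mathsf{u}+\mathsf{v}]&\textup{if }\lambda\le\lambda_1,\\
[\mathsf{u}-\mathsf{v},1]&\textup{if }\lambda_1<\lambda\le\lambda_2,\\
[a,1]&\textup{if }\lambda>\lambda_2.
\end{cases}
\]
The densities for $a$ and $1/a$ are related by
\begin{equation}\label{density symmetry}
\rho^{(1/a)}(x)=-a\,\rho^{(a)}(ax).
\end{equation}
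\end{thm}

\begin{rem}[A misprint]
In \cite{BJO25} the right-hand side of \eqref{density symmetry} is printed as $-a^{-1}\rho^{(a)}(x/a)$. For $a\ne-1$ that version is incompatible with the first moment $\mathcal{M}_{1,0}=(a+1)(1-\mathsf{s})/\lambda$. The form \eqref{density symmetry} is the one implied by $m_{N,p}^{(1/a)}=a^{-p}m_{N,p}^{(a)}$.
\end{rem}

\subsection*{Organisation of the paper}
Section~\ref{Section_prelim} lists the textbook facts that we assume. Section~\ref{Section_moments} contains the whole proof of Theorem~\ref{Thm_moments}. Theorems~\ref{Thm_expansion} and~\ref{Thm_density} are proved in Section~\ref{Section_asymptotics}.

\section{Preliminaries}\label{Section_prelim}

\subsection{Al-Salam--Carlitz polynomials}
Put
\[
\kappa:=-a(1-q),\qquad \LL(f):=\frac1{1-q}\int_a^1f(x)\,\omega_U^{(a)}(x)\,d_qx,\qquad \mu_n:=\LL(x^n).
\]
The monic Al-Salam--Carlitz polynomials $U_n=U_n^{(a)}(x;q)$, with $U_{-1}=0$ and $U_0=1$, satisfy \cite[Section 14.24]{KLS10}
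\begin{gather}
xU_n=U_{n+1}+(a+1)q^nU_n+\kappa q^{n-1}[n]_qU_{n-1}\qquad(n\ge0),\label{recurrence}\\
\LL(U_mU_n)=\kappa^nq^{n(n-1)/2}[n]_q!\,\delta_{m,n}.\label{orthogonality}
\end{gather}
As for any orthogonal polynomial ensemble \cite[Chapter 5]{Fo10},
\begin{equation}\label{sum over j}
m_{N,p}^{(a)}=\sum_{j=0}^{N-1}\mathfrak{m}_{p,j},\qquad \mathfrak{m}_{p,j}:=\frac{\LL(x^pU_j^2)}{\LL(U_j^2)}.
\end{equation}

\subsection{The $q$-derivative}
Let $Df(x)=\frac{f(x)-f(qx)}{(1-q)x}$, so that $Dx^n=[n]_qx^{n-1}$. The $q$-Leibniz rule is
\begin{equation}\label{Leibniz}
D^j(fg)(x)=\sum_{l=0}^j\qbinom{j}{l}(D^lf)(q^{j-l}x)\,(D^{j-l}g)(x).
\end{equation}
In Section~\ref{Section_asymptotics} we also use the finite $q$-binomial theorem, in the symmetric form
\begin{equation}\label{q-binomial}
\prod_{i=1}^n\big(1+q^{i-\frac{n+1}2}t\big)=\sum_{r=0}^n\sbinom{n}{r}t^r,\qquad \sbinom{n}{r}:=q^{-r(n-r)/2}\qbinom{n}{r}.
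\end{equation}
Both identities follow by induction from the $q$-Pascal rule; see \cite[Section 17.2]{NIST}.

\section{Integration by parts for spectral moments}\label{Section_moments}

\subsection{The integration by parts identity}
The following lemma is classical. Its proof is included so that nothing beyond Section~\ref{Section_prelim} is assumed.

\begin{lem}\label{Lem_parts}
For every $n\ge0$ and every polynomial $f$,
\begin{equation}\label{parts}
DU_n=[n]_qU_{n-1},\qquad \LL(fU_n)=\kappa^nq^{n(n-1)/2}\LL(D^nf).
\end{equation}
\end{lem}

\begin{proof}
The first identity is clear for $n=0,1$. Assume it up to $n$, and apply $D$ to \eqref{recurrence}. Since $D(xU_n)=U_n+qx\,DU_n$, we get
\begin{align*}
DU_{n+1}&=U_n+q[n]_q\big(xU_{n-1}-(a+1)q^{n-1}U_{n-1}-\kappa q^{n-2}[n-1]_qU_{n-2}\big)\\
&=(1+q[n]_q)U_n=[n+1]_qU_n.
\end{align*}
By linearity it is enough to check the second identity for $f=U_m$. The first identity and orthogonality to $U_0$ give $\LL(D^nU_m)=[n]_q!\,\delta_{m,n}$, so the claim is \eqref{orthogonality}.
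\end{proof}

\subsection{Proof of Theorem~\ref{Thm_moments}}
Taking $f=x^pU_j$ and $n=j$ in \eqref{parts} gives
\begin{equation}\label{key}
\mathfrak{m}_{p,j}=\frac1{[j]_q!}\,\LL\big(D^j(x^pU_j)\big).
\end{equation}
We expand by \eqref{Leibniz}, using $D^{j-l}U_j=\frac{[j]_q!}{[l]_q!}U_l$, and then apply \eqref{parts} again with $f=x^{p-l}$ and $n=l$:
\begin{equation}\label{single sum}
\begin{split}
\mathfrak{m}_{p,j}&=\sum_{l=0}^{p}\qbinom{j}{l}q^{(j-l)(p-l)}\frac{[p]_q!}{[p-l]_q!\,[l]_q!}\,\LL(x^{p-l}U_l)\\
&=\sum_{l=0}^{\floor{p/2}}\qbinom{j}{l}\kappa^lq^{(j-l)(p-l)+\frac{l(l-1)}2}\frac{[p]_q!}{[l]_q!}\,\frac{\mu_{p-2l}}{[p-2l]_q!}.
\end{split}
\end{equation}

It remains to find the moments $\mu_n$ of the weight. Since $U_1=x-(a+1)$, the identity $\LL(x^nU_1)=\kappa\LL(Dx^n)$ from \eqref{parts} says that
\begin{equation}\label{mu recurrence}
\mu_{n+1}=(a+1)\mu_n+\kappa[n]_q\,\mu_{n-1},\qquad \mu_0=1,\quad\mu_{-1}:=0.
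\end{equation}
For $\nu_n:=\mu_n/[n-1]_q!!$, with $\nu_{-1}:=0$, this becomes
\[
\nu_{n+1}=(a+1)\frac{[n-1]_q!!}{[n]_q!!}\,\nu_n+\kappa\,\nu_{n-1},\qquad\nu_0=1.
\]
Iterating, $\nu_n$ is a sum over all ways of going from $0$ to $n$ in steps of length one or two. A step of length two contributes the factor $\kappa$, and a unit step starting at $m$ contributes $(a+1)[m-1]_q!!/[m]_q!!$. Suppose there are $b$ steps of length two and $c$ unit steps, and let $j_k$ count the steps of length two before the $k$-th unit step. The order of the steps is determined by the arbitrary sequence $0\le j_1\le\cdots\le j_c\le b$, and the $k$-th unit step starts at $m=2j_k+k-1$. By \eqref{def H}, therefore,
\begin{equation}\label{mu formula}
\frac{\mu_n}{[n]_q!}=\frac{\nu_n}{[n]_q!!}=\frac1{[n]_q!!}\sum_{2b+c=n}\kappa^b(a+1)^c\,\mathsf{H}(b,c).
\end{equation}
Insert this in \eqref{single sum} with $n=p-2l$, put $k=l+b$ so that $c=p-2k$, and sum over $j$. The result is \eqref{main formula}.

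Finally, replacing $a$ by $1/a$ multiplies $a+1$ by $a^{-1}$ and $\kappa$ by $a^{-2}$. It thus multiplies every term of \eqref{main formula} by $a^{-p}$. \qed

\section{Scaled moments and densities}\label{Section_asymptotics}

\subsection{Proof of Theorem~\ref{Thm_expansion}}
If $U_j$ is expanded in monomials in \eqref{key}, the sum over $j$ becomes geometric. This gives the following formula. For $a=-1$, an expression that is likewise polynomial in $q^N$ appears in \cite[Theorem 4.3]{Co21}.

\begin{prop}\label{Prop_exact}
For all $p,N\ge1$,
\begin{equation}\label{exact}
q^{p/2}m_{N,p}^{(a)}=\sum_{n=1}^p(-1)^{p-n}\frac{1-q^{nN}}{q^{-n/2}-q^{n/2}}\sbinom{p}{n}\sum_{r=0}^p\sbinom{n}{r}\sbinom{n}{p-r}a^r.
\end{equation}
\end{prop}

\begin{proof}
The coefficient of $x^m$ in a polynomial $f$ is $(D^mf)(0)/[m]_q!$. Hence Lemma~\ref{Lem_parts} gives
\begin{equation}\label{Taylor}
U_j(x)=\sum_{i=0}^j\qbinom{j}{i}U_i(0)\,x^{j-i}.
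\end{equation}
Consider the formal power series $G(t)=\sum_{n\ge0}\mu_nt^n/(q;q)_n$. Applying $\LL$ to \eqref{Taylor} and using $\LL(U_j)=\delta_{j,0}$ yields the first of the identities
\begin{equation}\label{G}
\sum_{i\ge0}\frac{U_i(0)}{(q;q)_i}\,t^i=\frac1{G(t)},\qquad G(qt)=(1-t)(1-at)G(t).
\end{equation}
The second is a restatement of \eqref{mu recurrence}.

Substituting \eqref{Taylor} in \eqref{key}, we find
\begin{equation}\label{alternating}
\mathfrak{m}_{p,j}=\sum_{i=0}^p\frac{U_i(0)}{(q;q)_i}\,\frac{\mu_{p-i}}{(q;q)_{p-i}}\,(q^{j-i+1};q)_p.
\end{equation}
Here the terms with $i>j$ may be included because their last factor vanishes. (For $a=-1$ this is the known alternating formula, see \cite[Theorem 2.1(ii)]{BFO24}.) By \eqref{q-binomial},
\[
(q^{j-i+1};q)_p=\sum_{n=0}^p(-1)^n\sbinom{p}{n}q^{n(j+\frac{p+1}2)}\,q^{-ni}.
\]
For fixed $n$, we sum over $i$ using \eqref{G} and then \eqref{q-binomial}. With $[t^p]$ denoting the coefficient of $t^p$,
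\begin{align*}
\sum_{i=0}^p\frac{U_i(0)q^{-ni}}{(q;q)_i}\frac{\mu_{p-i}}{(q;q)_{p-i}}
&=[t^p]\frac{G(t)}{G(q^{-n}t)}=[t^p]\prod_{m=1}^n(1-q^{-m}t)(1-aq^{-m}t)\\
&=(-1)^pq^{-p(n+1)/2}\sum_{r=0}^p\sbinom{n}{r}\sbinom{n}{p-r}a^r,
\end{align*}
which is zero for $n=0$. Consequently,
\[
q^{p/2}\mathfrak{m}_{p,j}=\sum_{n=1}^p(-1)^{p-n}q^{n(j+1/2)}\sbinom{p}{n}\sum_{r=0}^p\sbinom{n}{r}\sbinom{n}{p-r}a^r.
\]
Summing over $0\le j<N$ proves \eqref{exact}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_expansion}]
Put $\eps=\lambda/N$. In \eqref{exact} the factor $1-q^{nN}=1-\mathsf{s}^n$ does not depend on $\eps$, while
\begin{gather*}
q^{-n/2}-q^{n/2}=2\sinh\frac{n\eps}2=n\eps\Big(1+\frac{n^2\eps^2}{24}+O(\eps^4)\Big),\\
\sbinom{n}{r}=\prod_{i=1}^r\frac{\sinh\frac{(n-r+i)\eps}2}{\sinh\frac{i\eps}2}=\binom nr\Big(1+\frac{(n+1)r(n-r)}{24}\eps^2+O(\eps^4)\Big)
\end{gather*}
for $0\le r\le n$. So the right-hand side of \eqref{exact} is an odd meromorphic function of $\eps$, with at most a simple pole at $0$. Its $(n,r)$ term equals
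\begin{equation}\label{term}
(-1)^{p-n}\,\frac{1-\mathsf{s}^n}{n\eps}\binom pn\binom nr\binom n{p-r}a^r\Big(1+\frac{Q}{24}\eps^2+O(\eps^4)\Big),
\end{equation}
where
\begin{align*}
Q&=(p+1)n(p-n)+(n+1)\big(r(n-r)+(p-r)(n-p+r)\big)-n^2\\
&=-p^2+2n(p-n)+2(n+1)r(p-r).
\end{align*}

This already gives an expansion of the form \eqref{expansion}, and it remains to rewrite the coefficients. Let
\[
c_l:=\frac{p!}{(l!)^2(p-2l)!}\,a^l(a+1)^{p-2l}\qquad(0\le l\le\floor{p/2}).
\]
Then
\begin{equation}\label{conversion}
\begin{split}
\binom pn\sum_r\binom nr\binom n{p-r}a^r&=\sum_lc_l\binom l{p-n},\\
\binom pn\sum_r r(p-r)\binom nr\binom n{p-r}a^r&=\sum_l nl\,c_l\binom l{p-n}.
\end{split}
\end{equation}
Indeed, with $P=(1+t)(1+at)$, the two sums over $r$ are $[t^p]P^n$ and $[t^p]\,an^2t^2P^{n-1}$. The right-hand sides follow from $P=1+(a+1)t+at^2$ and the trinomial theorem, with $l$ the total power of $at^2$. Summing \eqref{term} with the help of \eqref{conversion}, we obtain
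\begin{equation}\label{summed}
\begin{split}
q^{p/2}m_{N,p}^{(a)}&=\sum_lc_l\sum_{n=1}^p(-1)^{p-n}\binom l{p-n}(1-\mathsf{s}^n)\\
&\quad\times\Big(\frac1{n\eps}-\frac{p^2\eps}{24n}+\frac{\eps}{12}\big((l-1)n+p+l\big)\Big)+O(\eps^3).
\end{split}
\end{equation}

The sums over $n$ are evaluated by means of the polynomials
\begin{align*}
f_l(w)&:=\sum_{n=1}^p(-1)^{p-n}\binom l{p-n}w^n=w^{p-l}(w-1)^l,\\
g_l(w)&:=(l-1)wf_l'(w)+(p+l)f_l(w)=l\,w^{p-l}(w-1)^{l-1}\big((p+1)w-p+l-2\big).
\end{align*}
Note that $g_l(1)=0$ for every $l$. Since $(1-\mathsf{s}^n)/n=\int_{\mathsf{s}}^1w^{n-1}\,dw$, formula \eqref{summed} is \eqref{expansion} with
\begin{equation}\label{M integral}
\mathcal{M}_{p,0}=\frac1\lambda\sum_lc_l\int_{\mathsf{s}}^1f_l(w)\,\frac{dw}w,\qquad
\mathcal{M}_{p,1}=-\frac{\lambda^2p^2}{24}\mathcal{M}_{p,0}-\frac\lambda{12}\sum_lc_l\,g_l(\mathsf{s}).
\end{equation}
The substitution $w=1-t$ shows that the integral equals
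\[
(-1)^l\,\frac{l!\,(p-l-1)!}{p!}\,I_{1-\mathsf{s}}(l+1,p-l),
\]
so these are \eqref{M0} and \eqref{M1}.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm_density}}
We recognise the limit as a mixture of arcsine laws. Such mixtures are familiar from \cite{KA99,Le04,Ha15}, and this one is used in \cite{BJO25} to study the zeros of $U_N$.

For $w=e^{-\tau}$ we have
\[
c_lf_l(w)=\binom p{2l}\binom{2l}l\,\mathsf{u}(\tau)^{p-2l}\Big(\frac{\mathsf{v}(\tau)}2\Big)^{2l}.
\]
The mean of $(2\cos\theta)^m$ over $[0,\pi]$ is $\binom m{m/2}$ for even $m$ and zero for odd $m$. Hence \eqref{M integral} becomes
\[
\mathcal{M}_{p,0}=\frac1{\pi\lambda}\int_0^\lambda\!\!\int_0^\pi\big(\mathsf{u}(\tau)+\mathsf{v}(\tau)\cos\theta\big)^p\,d\theta\,d\tau.
\]
This is the $p$-th moment of $X=\mathsf{u}(\tau)+\mathsf{v}(\tau)\cos\theta$, with $(\tau,\theta)$ uniform on $[0,\lambda]\times[0,\pi]$. The variable $X$ lies in $[a,1]$, because
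\begin{equation}\label{edges}
\begin{split}
1-\mathsf{u}(\tau)-\mathsf{v}(\tau)&=\big(\sqrt{1-w}-\sqrt{-aw}\big)^2,\\
\mathsf{u}(\tau)-\mathsf{v}(\tau)-a&=\big(\sqrt w-\sqrt{-a(1-w)}\big)^2.
\end{split}
\end{equation}
By Theorem~\ref{Thm_expansion} and the Weierstrass approximation theorem, the probability measures $N^{-1}\rho_N^{(a)}(x)\,d_qx$ on $[a,1]$ converge weakly to the law of $X$. This law has density
\begin{equation}\label{mixture}
\rho^{(a)}(x)=\frac1{\pi\lambda}\int_0^\lambda\frac{\one_{\{|x-\mathsf{u}(\tau)|<\mathsf{v}(\tau)\}}}{\sqrt{\mathsf{v}(\tau)^2-(x-\mathsf{u}(\tau))^2}}\,d\tau.
\end{equation}
Replacing $a$ by $1/a$ turns the law of $X$ into that of $X/a$, which proves \eqref{density symmetry}.

To evaluate \eqref{mixture}, define for $x\in(a,1)$
\[
A:=(a+1)x-2a,\qquad B:=2\sqrt{-a(x-a)(1-x)},\qquad \xi_\tau(x):=\frac{A-x^2e^\tau}B.
\]
Then $A^2-B^2=(1-a)^2x^2$, and
\begin{equation}\label{xi identity}
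\begin{split}
B^2(1-\xi_\tau^2)&=x^2\big(2Ae^\tau-(1-a)^2-x^2e^{2\tau}\big)\\
&=x^2e^{2\tau}\big(\mathsf{v}(\tau)^2-(x-\mathsf{u}(\tau))^2\big).
\end{split}
\end{equation}
So, for $x\ne0$, the integrand in \eqref{mixture} equals $|x|^{-1}\partial_\tau\arccos\xi_\tau$ where $|\xi_\tau|<1$, and vanishes elsewhere. Now $\xi_\tau$ decreases in $\tau$. Also $\xi_0\ge1$, since $A-x^2=-a+(x-a)(1-x)\ge B$ by the inequality of arithmetic and geometric means. Therefore
\begin{equation}\label{arccos}
\rho^{(a)}(x)=\frac{\Arccos\xi_\lambda(x)}{\pi\lambda|x|},
\end{equation}
where $\Arccos$ is $\arccos$ extended by $0$ on $[1,\infty)$ and by $\pi$ on $(-\infty,-1]$. We finish by comparing \eqref{arccos} with \eqref{density}.

On $(\mathsf{u}-\mathsf{v},\mathsf{u}+\mathsf{v})\setminus\{0\}$ we have $|\xi_\lambda|<1$ by \eqref{xi identity}. Put $\alpha=1-x_0-x_1$ and $\beta=1-x_0+x_1$. Then $A-B=(1-a)^2\alpha$, $A+B=(1-a)^2\beta$ and $x^2=(1-a)^2\alpha\beta$, so that
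\[
\frac{1-\xi_\lambda}{1+\xi_\lambda}=\frac{-\alpha+\alpha\beta/\mathsf{s}}{\beta-\alpha\beta/\mathsf{s}}=\frac\alpha\beta\cdot\frac{\beta-\mathsf{s}}{\mathsf{s}-\alpha}.
\]
As $\arccos\xi=2\arctan\sqrt{(1-\xi)/(1+\xi)}$, this gives the first line of \eqref{density}.

On each of the intervals $(\mathsf{u}+\mathsf{v},1)$ and $(a,\mathsf{u}-\mathsf{v})$, the function $\xi_\lambda$ is continuous and $|\xi_\lambda|\ge1$, so its sign is constant. Its numerator $A-x^2e^\lambda$ equals $e^{\lambda_1}-e^\lambda$ at $x=1$ and $a^2(e^{\lambda_2}-e^\lambda)$ at $x=a$. Thus on the first interval $\Arccos\xi_\lambda$ is $0$ if $\lambda<\lambda_1$ and $\pi$ if $\lambda>\lambda_1$. The same holds on the second interval with $\lambda_2$ in place of $\lambda_1$. At the critical values the corresponding interval is empty, by \eqref{edges}. This gives the second line of \eqref{density}, and with it the support. \qed

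\begin{rem}[Zeros]
The zeros of $U_N$ also have limiting density $\rho^{(a)}$ \cite[Proposition 1.4]{BJO25}. This follows from the above by a standard comparison, cf.\ \cite{Ha15}. The Jacobi matrix $J$ of the weight has norm at most $R=\max(1,|a|)$, and the zeros are the eigenvalues of its $N\times N$ corner $J_N$. For $j<N-p$ we have $(J_N^p)_{jj}=(J^p)_{jj}=\mathfrak{m}_{p,j}$. Hence the $p$-th power sum of the zeros differs from $m_{N,p}^{(a)}$ by at most $2pR^p$.
\end{rem}

\end{document}
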